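\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\op{\mathrm{op}}
\def\F{\mathrm{F}}
\def\id{\mathrm{id}}
\newcommand{\mb}{\mathbf}
\newcommand{\Ex}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Operator Norm Bound on the\\ Correlation Matrix of the SK Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brennecke, Xu and Yau showed that the correlation matrix $\mb M$ of the
Sherrington-Kirkpatrick model with external field has operator norm of order one, with high
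probability, throughout Talagrand's high temperature region. We give a short proof of this
theorem whose only input from spin glass theory is the concentration of the overlap at the given
parameters. A cavity expansion yields an approximate inverse of $\mb M$. To bound this inverse from
below, we show by one Gaussian interpolation that, in the directions orthogonal to the
magnetization, the interaction matrix may be replaced by an independent copy. Neither the
iterative solution of the TAP equations nor the central limit theorem for overlaps is needed.
\end{abstract}

\section{Setup and Main Results}\label{sec:intro}

Let $\mb G=(g_{ij})_{1\le i,j\le N}$ be a symmetric matrix with zero diagonal whose entries
$g_{ij}$, $i<j$, are independent centered Gaussians of variance $N^{-1}$. For $\beta,h>0$, the
Sherrington-Kirkpatrick \cite{SK} Hamiltonian is
\[
H_N(\sigma)=\beta\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_{i=1}^N\sigma_i,
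\qquad \sigma\in\{-1,1\}^N .
\]
We write $\bE$ for the average over $\mb G$, $\Ex{\cdot}$ for the Gibbs average with weights
proportional to $e^{H_N}$, and $\Ex{f;g}=\Ex{fg}-\Ex f\Ex g$. Replicas $\sigma^1,\sigma^2,\dots$ are
independent samples from the Gibbs measure, and $R_{1,2}=N^{-1}(\sigma^1,\sigma^2)$ is their
overlap. Here $(\cdot,\cdot)$ is the Euclidean inner product, with norm $\|\cdot\|$. For matrices,
$\|\cdot\|_\op$ and $\|\cdot\|_\F$ are the operator and Frobenius norms, and
$\mb u\otimes\mb w=\mb u\mb w^T$. The magnetization and the correlation matrix are
\[
\mb m=(m_i)_{i\le N}=\Ex{\sigma},\qquad \mb M=\big(\Ex{\sigma_i;\sigma_j}\big)_{i,j\le N}.
\]

For $h=0$ and $\beta<1$, the boundedness of $\|\mb M\|_\op$ is due to El Alaoui and Gaitonde
\cite{EAG} and to Brennecke, Schertzer, Xu and Yau \cite{BSXY}. The case $h>0$ was treated by
Brennecke, Xu and Yau \cite{BXY} under two conditions. Let $Z,Z'$ be independent standard
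Gaussians, with expectation $E$, and let $q\in(0,1)$ be the unique solution of
$q=E\tanh^2(h+\beta\sqrt q Z)$. The first condition is that of de Almeida and Thouless \cite{AT},
\be\label{eq:AT}
\alpha:=\beta^2E\sech^4(h+\beta\sqrt qZ)<1 .
\ee
The second one comes from \cite[Chapter 13]{Tal2} and reads
\be\label{eq:AT+}
\partial_m\Phi(m,q')\big|_{m=1}<0\quad\text{for all } q<q'\le1,
\ee
where, with $E_{Z'}$ the average over $Z'$ only,
\[
\Phi(m,q')=\log2+\frac{\beta^2}4\big[(1-q')^2-m(q'^2-q^2)\big]
+\frac1mE\log E_{Z'}\cosh^m\big(h+\beta\sqrt qZ+\beta\sqrt{q'-q}\,Z'\big).
\]
Both conditions hold for all $\beta<1$ and $h>0$, see \cite[Section 1]{BXY}. We use \eqref{eq:AT+}
only through Talagrand's concentration theorem (Theorem \ref{thm:conc} below). It shows that
under \eqref{eq:AT} \& \eqref{eq:AT+} there are constants $C_p$, independent of $N$, with
\be\label{eq:OC}
\bE\big\langle|R_{1,2}-q|^p\big\rangle\le C_pN^{-p/2}\quad\text{for all } p\ge1 .
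\ee
This is also the starting point of \cite{BXY}. Its immediate consequence for $\mb M$ is only that
$\|\mb M\|_\F$ is of order $\sqrt N$.

As in \cite{EAG,BXY}, we compare $\mb M$ with the inverse of the matrix suggested by the TAP
equations \cite{TAP}, namely
\[
\mb A=\mb D+b-\beta\mb G,\qquad\text{where}\quad b=\beta^2(1-q),\quad
\mb D=\diag(v_i^{-1}),\quad v_i=1-m_i^2 .
\]
Throughout, $c,C,L$ denote positive constants that do not depend on $N$. The first step is the
following estimate.

\begin{proposition}\label{prop:inv}
Assume \eqref{eq:AT} \& \eqref{eq:OC}. Then $\bE\,\|\mb A\mb M-\id\|_\F^2\le C$.
\end{proposition}

\noindent\textbf{Remark 1.1.} \emph{A version with an additional error $o(1)\|\mb M\|_\op$, in
operator norm, is \cite[Prop.\ 1.2]{BXY}. It is derived there from It\^o calculus, a hierarchy of
multi-point functions and the central limit theorem for overlaps, locally uniformly in the
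parameters. Here all error terms are controlled by one power counting rule (Lemma
\ref{lm:count}) and one refinement of it (Lemma \ref{lm:three}). Bounds of the same form as Prop.\
\ref{prop:inv} are known for $h=0$ \cite{EAG} and for the planted model with $\beta<1$
\cite{DLSS,LSS}. The closest argument is that of Du, Huang, Mohanty and Rajaraman \cite{DHMR} for
those two models, who also expand in the cavity field and then refine the crude bounds given by
overlap concentration.}
\vspace{0.2cm}

The second step is a lower bound on $\mb A$. The obstacle is that $\mb D$ depends on $\mb G$. In
\cite{BXY} it is overcome by approximating $\mb m$ by Bolthausen's iteration \cite{Bolt,CT},
conditioning on the iterates, invoking their state evolution \cite{JM}, and solving a variational
problem over probability measures, following Celentano \cite{Cel}. The recent works
\cite{LSS,DHMR} also rely on \cite{Cel} at this point. We work directly with $\mb m$.

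\begin{proposition}\label{prop:low}
Assume \eqref{eq:AT} \& \eqref{eq:OC}. There are $c,L>0$ such that, with probability tending to
one as $N\to\infty$,
\[
\mb A+LN^{-1}\,\mb m\otimes\mb m\ \ge\ c .
\]
\end{proposition}

\noindent\textbf{Remark 1.2.} \emph{The idea is that the derivative of $\mb m$ in the direction of
a matrix that annihilates $\mb m$ is a three point function, and therefore small. Hence, on
$\mb m^\perp$, one can interpolate between $\mb G$ and an independent copy while leaving $\mb m$
untouched. For the copy, the bound takes a few lines. Gaussian interpolation of spectral statistics
is a known tool \cite{BBH}, applied to TAP Hessians in \cite{DLSS,LSS}, and the use of the
Sudakov-Fernique inequality for such Hessians goes back to \cite{Cel}. To our knowledge, the
decoupling of $\mb m$ from $\mb G$ is new. The sharper bound \cite[Prop.\ 1.3]{BXY} allows
$L=-2\beta^2$. We do not recover it, and we do not need it, because \eqref{eq:OC} already controls
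$\mb M$ in the direction of $\mb m$.}
\vspace{0.2cm}

The two propositions give the main theorem of \cite{BXY}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:AT} \& \eqref{eq:AT+} or, more generally, \eqref{eq:AT} \& \eqref{eq:OC}. For
every $\epsilon>0$ there is $K_\epsilon>0$, independent of $N$, such that
\[
\bP\big(\|\mb M\|_\op\le K_\epsilon\big)\ge1-\epsilon
\]
for all sufficiently large $N$.
\end{thm}

\begin{proof}
Since $\mb M\ge0$, there is a unit vector $\mb u$ with $\mb M\mb u=\lambda\mb u$ and
$\lambda=\|\mb M\|_\op$, and we have $\lambda(\mb u,\mb m)^2\le(\mb m,\mb M\mb m)$. On the event
of Prop.\ \ref{prop:low},
\[
c\lambda\le(\mb u,\mb A\mb M\mb u)+LN^{-1}\lambda(\mb u,\mb m)^2
\le1+\|\mb A\mb M-\id\|_\F+LN^{-1}(\mb m,\mb M\mb m).
\]
Now $(\mb m,\mb M\mb m)$ is the Gibbs variance of $(\mb m,\sigma)$, so by Jensen's inequality it
is at most $N^2\Ex{(R_{1,2}-q)^2}$. By \eqref{eq:OC} and Prop.\ \ref{prop:inv}, the right hand side
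above has a bounded second moment. Thus $\bP(\|\mb M\|_\op>K)\le CK^{-2}+o(1)$ as $N\to\infty$,
uniformly in $K>0$.
\end{proof}

\noindent\textbf{Remark 1.3.} \emph{Replica symmetry under \eqref{eq:AT} alone was proved by
Lopatto \cite{Lop}, and Kusuoka and Nakajima \cite{KN} obtained the case $p=2$ of \eqref{eq:OC} in
the same region. Given the higher moments, Theorem \ref{thm:main} would apply there as well. We do
not pursue this.}
\vspace{0.2cm}

Section \ref{sec:cav} contains the cavity estimates. Sections \ref{sec:inv} and \ref{sec:low}
deduce Propositions \ref{prop:inv} and \ref{prop:low} from them. Apart from Theorem
\ref{thm:conc}, we only quote the Sudakov-Fernique inequality and the standard facts that
$\bE\|\mb G\|_\op^2\le C$ and $\bP(\|\mb G\|_\op\le3)\to1$.

\section{Bounds on Cavity Correlation Functions}\label{sec:cav}

The moment bounds \eqref{eq:OC} follow at once from the next result.

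\begin{thm}[{Talagrand \cite[Theorem 13.7.1]{Tal2}}]\label{thm:conc}
If $(\beta,h)$ satisfy \eqref{eq:AT} \& \eqref{eq:AT+}, there is $K>0$, independent of $N$, such
that $\bE\big\langle\exp\big(N(R_{1,2}-q)^2/K\big)\big\rangle\le2$.
\end{thm}

From now on we assume \eqref{eq:AT} \& \eqref{eq:OC}. For a random element $Y$ of a Euclidean
space and a deterministic $\gamma=\gamma_N$, we write
\[
Y=O(\gamma)\quad\text{if}\quad \bE\|Y\|^p\le C_p\gamma^p\ \text{ for every } p\ge1,
\]
and $Y=O_2(\gamma)$ if this holds for $p=2$. If $Y$ depends on replicas, they are averaged too,
under the Gibbs measure indicated. By H\"older's inequality,
$O(\gamma)O(\gamma')=O(\gamma\gamma')$. Terms $O_2(\gamma)$ will only be multiplied by bounded
quantities.

Let $\Ex{\cdot}'$ be the Gibbs average of the system with $\sigma_N$ removed. Let
$\mb m'\in\bR^N$ be its magnetization, with $m_N'=0$. With $\mb e_1,\dots,\mb e_N$ the standard
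basis, put
\[
\mb x=\sigma-\mb m,\qquad \mb y=\sigma-\sigma_N\mb e_N-\mb m',\qquad
\mb g=\beta\mb G\mb e_N,\qquad X=(\mb g,\mb y),\qquad \eta=h+(\mb g,\mb m').
\]
The terms of $H_N$ that contain $\sigma_N$ add up to $\sigma_N(\eta+X)$. The Gaussian vector
$\mb g$ is independent of $\Ex{\cdot}'$, and $\bE_{\mb g}$ denotes the average over $\mb g$ alone.
Note that $\Ex{\mb y}'=0$ and $\Ex X'=0$.

\begin{lemma}\label{lm:ov}
We have $\|\mb m\|^2-Nq=O(N^{1/2})$. Under $\Ex{\cdot}'$, each of
\[
(\mb y^1,\mb y^2),\qquad(\mb m',\mb y),\qquad\|\mb m'\|^2-Nq,\qquad\|\mb y\|^2-N(1-q)
\]
is $O(N^{1/2})$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:OC} and Jensen's inequality. Next, let
$f=|\sum_{i<N}\sigma_i^1\sigma_i^2-Nq|^p$. Summing over $\sigma_N^1,\sigma_N^2$ and using
$\cosh\ge1$ gives $\Ex f\ge\Ex f'\big(\Ex{\cosh(\eta+X)}'\big)^{-2}$. As
$\bE_{\mb g}\Ex{\cosh(\eta+X)}'\le e^{\beta^2/2}\cosh h$, Jensen's inequality yields
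$\bE\Ex f'\le C\,\bE\Ex f$. Hence
\[
(\mb y^1+\mb m',\mb y^2+\mb m')-Nq=O(N^{1/2})\quad\text{under }\Ex{\cdot}' .
\]
Averaging over one or both replicas shows the same for $(\mb y+\mb m',\mb m')-Nq$ and
$\|\mb m'\|^2-Nq$. The other claims follow by taking linear combinations and from
$\|\mb y+\mb m'\|^2=N-1$.
\end{proof}

Let $\phi$ be a function of $\mb y$ with values in a Euclidean space. It may depend on the
disorder, but not on $\mb g$. We say that $\phi$ has \emph{size} $\gamma$ if
$(\phi(\mb y^1),\phi(\mb y^2))=O(\gamma^2)$ under $\Ex{\cdot}'$. For example, $\mb y$ has size
$N^{1/4}$. Below, $\chi:\bR\to\bR$ always denotes a fixed linear combination of functions
$t^ke^{at}$ with $k\in\bN_0$ and $a\in\bR$, and
\[
c_j(\chi)=E\,\chi^{(j)}(\sqrt b\,Z).
\]
The next lemma says that each vanishing coefficient $c_j$ gains a factor $N^{-1/4}$.

\begin{lemma}\label{lm:count}
Let $r\in\bN_0$. If $\phi$ has size $\gamma$ and $c_j(\chi)=0$ for all $j<r$, then
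\[
\Ex{\chi(X)\phi}'=O(\gamma N^{-r/4}).
\]
\end{lemma}

\begin{proof}
Fix $n\in\bN$ and $2n$ replicas. Under $\bE_{\mb g}$, the variables $X^l=(\mb g,\mb y^l)$ are
centered Gaussian with covariance $b\,\id+\Delta$, where
\[
\Delta_{ll'}=\beta^2N^{-1}(\mb y^l,\mb y^{l'})-b\,\delta_{ll'}=O(N^{-1/2})
\]
by Lemma \ref{lm:ov}. For $s\in[0,1]$, let $\Gamma(s)$ be the mean of
$\Pi(t_1,\dots,t_{2n})=\prod_l\chi(t_l)$ under the centered Gaussian law with covariance
$b\,\id+s\Delta$. Then
\be\label{eq:rep}
\bE_{\mb g}\big\|\Ex{\chi(X)\phi}'\big\|^{2n}
=\Big\langle\Gamma(1)\prod_{l=1}^n\big(\phi(\mb y^{2l-1}),\phi(\mb y^{2l})\big)\Big\rangle' .
\ee
By Gaussian interpolation, $\Gamma^{(k)}(s)$ is the mean of
$\big(\frac12\sum_{l,l'}\Delta_{ll'}\partial_l\partial_{l'}\big)^k\Pi$ under the same law. All
variances are at most $4\beta^2$, so $|\Gamma^{(k)}(s)|\le C\|\Delta\|_\F^k$. At $s=0$ the
coordinates are independent, so $\Gamma^{(k)}(0)$ is a linear combination of products
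$\prod_{l\le2n}c_{j_l}(\chi)$ with $\sum_lj_l=2k$. If $k<nr$, then some $j_l<r$ and each product
vanishes. Taylor's formula gives $|\Gamma(1)|\le C\|\Delta\|_\F^{nr}$. By H\"older's inequality,
the expectation of \eqref{eq:rep} is at most $C\gamma^{2n}N^{-nr/2}$.
\end{proof}

To return to the full system, let $\tau\in\{-1,1\}$, let $\pi_\tau$ be the Gibbs probability of
$\{\sigma_N=\tau\}$, and let $\Ex{\cdot}_\tau$ be the Gibbs average conditioned on this event. For
functions $f$ of $\mb y$,
\[
\Ex f_\tau=z_\tau^{-1}\Ex{\chi_\tau(X)f}',\qquad\text{where}\quad
\chi_\tau(t)=e^{\tau t-b/2},\quad z_\tau=\Ex{\chi_\tau(X)}' .
\]
As in \cite{ABSY}, we use the differences $\delta_Nf=\frac12(\Ex f_+-\Ex f_-)$. For arbitrary
observables, the law of total covariance reads
\be\label{eq:total}
\Ex{f_1;f_2}=\sum_\tau\pi_\tau\Ex{f_1;f_2}_\tau+v_N\,\delta_Nf_1\,\delta_Nf_2,
\qquad\text{in particular}\quad\Ex{\sigma_N;f}=v_N\,\delta_Nf .
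\ee

\begin{lemma}\label{lm:exp}
\begin{enumerate}
\item[1)] We have $z_\tau^{-1}\le e^{b/2}$ and $z_\tau^{-1}=1+O(N^{-1/2})$. If $\phi$ has size
$\gamma$, then
\[
\Ex\phi'=O(\gamma),\qquad\Ex{X\phi}'=O(\gamma N^{-1/4}),\qquad
\Ex\phi_\tau=\Ex\phi'+\tau\Ex{X\phi}'+O(\gamma N^{-1/2}).
\]
\item[2)] The vectors $\Ex{\mb y}_\tau$ and $\mb m-\mb m'$ are $O(1)$. Moreover,
\[
v_N=\sech^2\eta+O(N^{-1/2}),\qquad\beta^2\,\bE_{\mb g}\sech^4\eta=\alpha+O(N^{-1/2}).
\]
\item[3)] $\alpha_N:=\beta^2N^{-1}\sum_iv_i^2$ converges to $\alpha$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The bounds on $\Ex\phi'$ and $\Ex{X\phi}'$ are Lemma \ref{lm:count} with $r=0$ and $r=1$. Since
$c_0(\chi_\tau)=1$ and $c_1(\chi_\tau)=\tau$, the lemma applies to $\chi_\tau(t)-1-\tau t$ with
$r=2$ and gives
\[
z_\tau\Ex\phi_\tau=\Ex\phi'+\tau\Ex{X\phi}'+O(\gamma N^{-1/2}).
\]
The choice $\phi=1$ shows $z_\tau=1+O(N^{-1/2})$, and Jensen's inequality shows
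$z_\tau\ge e^{-b/2}$. It remains to divide by $z_\tau$.

2) Part 1) with $\phi=\mb y$ gives $\Ex{\mb y}_\tau=O(1)$, and
$\mb m-\mb m'=m_N\mb e_N+\sum_\tau\pi_\tau\Ex{\mb y}_\tau$. Since
$\pi_+/\pi_-=e^{2\eta}z_+/z_-$, we have
\[
m_N=\tanh\big(\eta+\tfrac12\log(z_+/z_-)\big)=\tanh\eta+O(N^{-1/2}).
\]
Under $\bE_{\mb g}$, the field $\eta$ is Gaussian with mean $h$ and variance
$\beta^2N^{-1}\|\mb m'\|^2=\beta^2q+O(N^{-1/2})$. The last claim follows because
$t\mapsto E\sech^4(h+\sqrt tZ)$ is Lipschitz on $[0,\infty)$.

3) Define $\alpha_N'$ like $\alpha_N$, with $\mb m'$ in place of $\mb m$. It does not depend on
$\mb g$, and $|\alpha_N-\alpha_N'|\le CN^{-1/2}\|\mb m-\mb m'\|$. By the symmetry between sites and
part 2),
\begin{align*}
\bE(\alpha_N-\alpha)^2&=\bE\,(\beta^2v_N^2-\alpha)(\alpha_N-\alpha)\\
&\le\bE\,(\beta^2\bE_{\mb g}\sech^4\eta-\alpha)(\alpha_N'-\alpha)+CN^{-1/2}\le CN^{-1/2}.\qedhere
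\end{align*}
\end{proof}

Power counting is not sharp for the three point function, which we treat next. On
$N\times N$ matrices we use the Euclidean norm
\[
\|\mb V\|_*^2=2\|\mb V\|_\F^2+(\tr\mb V)^2 .
\]
For symmetric $\mb V$ and a standard Gaussian vector $\xi$, this equals $E(\xi,\mb V\xi)^2$. Also,
$\|\mb u\otimes\mb w\|_*\le\sqrt3\,\|\mb u\|\|\mb w\|$. For an $N$-tuple of matrices we add up the
squared norms, and $\mb u\otimes\mb V$ stands for the tuple $(u_i\mb V)_{i\le N}$. Set
\[
\mb S(\mb u)=\mb u\otimes\mb u-(1-q)\,\id,\qquad
\mb K=\Ex{\mb x\otimes\mb S(\mb x)},\qquad\mb K'=\Ex{\mb y\otimes\mb S(\mb y)}' .
\]
The components of these tuples are $\mb K_i=\Ex{x_i\,\mb x\otimes\mb x}$ and
$\mb K_i'=\Ex{y_i\,\mb y\otimes\mb y}'$. The inner product of $\mb S(\mb y^1)$ and
$\mb S(\mb y^2)$ equals
\[
2(\mb y^1,\mb y^2)^2-2(1-q)\big(\|\mb y^1\|^2+\|\mb y^2\|^2-(1-q)N\big)
+\prod_{l=1,2}\big(\|\mb y^l\|^2-(1-q)N\big),
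\]
which is $O(N)$ by Lemma \ref{lm:ov}. Together with that lemma, this gives the following sizes,
where $\mb y\otimes\mb y$ is measured in $\|\cdot\|_\F$ and the last three entries in $\|\cdot\|_*$:
\be\label{eq:sizes}
\begin{array}{c|cccc}
\phi&\mb y\otimes\mb y&\mb S(\mb y)&\mb y\otimes\mb S(\mb y)&(\mb m',\mb y)\,\mb S(\mb y)\\ \hline
\text{size}&N^{1/2}&N^{1/2}&N^{3/4}&N
\end{array}
\ee
In particular $\mb K'=O(N^{3/4})$. The AT condition improves this to $N^{1/2}$, by the same
contraction that drives Talagrand's computation of overlap moments
\cite[Sections 1.8 \& 1.10]{Tal1}.

\begin{lemma}\label{lm:three}
We have $\bE\|\mb K\|_*^2\le CN$ and $\bE\|\mb K'\|_*^2\le CN$.
\end{lemma}

\begin{proof}
Let $\kappa,\kappa'\ge0$ be given by $N\kappa^2=\bE\|\mb K\|_*^2$ and
$N\kappa'^2=\bE\|\mb K'\|_*^2$. Since $\alpha<1$, it suffices to show
\be\label{eq:contr}
\kappa'\le\kappa+C\qquad\text{and}\qquad\kappa\le\sqrt\alpha\,\kappa'+C .
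\ee
On $\{\sigma_N=\tau\}$ we have $\mb x=\mb y+\mb w$, where $\mb w=\tau\mb e_N+\mb m'-\mb m=O(1)$
does not depend on $\mb y$. Therefore $\mb S(\mb x)=\mb S(\mb y)+\mb J$ with
$\mb J=\mb y\otimes\mb w+\mb w\otimes\mb y+\mb w\otimes\mb w$, and $\Ex{\mb J}_\tau=O(1)$. Lemma
\ref{lm:exp} and \eqref{eq:sizes} give
\be\label{eq:Sx}
\Ex{\mb S(\mb x)}_\tau=\Ex{\mb S(\mb y)}'+\tau\mb W+O(1),\qquad
\mb W:=\Ex{X\mb S(\mb y)}'=\sum_{i<N}g_i\mb K_i'=O(N^{1/4}),
\ee
where $g_i$ are the entries of $\mb g$.

For the first inequality in \eqref{eq:contr}, write
\[
\Ex{\mb x\otimes\mb S(\mb x)}_\tau=\Ex{\mb y\otimes\mb S(\mb y)}_\tau
+\mb w\otimes\Ex{\mb S(\mb x)}_\tau+\Ex{\mb y\otimes\mb J}_\tau .
\]
By Lemma \ref{lm:exp}, \eqref{eq:sizes} and \eqref{eq:Sx}, the first term on the right is
$\mb K'+O(N^{1/2})$ and the second is $O(N^{1/2})$. The norm of the third is at most
\[
C\|\mb w\|\,\|\Ex{\mb y\otimes\mb y}_\tau\|_\F+C\|\mb w\|^2\|\Ex{\mb y}_\tau\|=O(N^{1/2}).
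\]
Averaging over $\tau$ with the weights $\pi_\tau$ gives $\mb K=\mb K'+O(N^{1/2})$, as required.

For the second inequality, note that $\kappa^2=\bE\|\mb K_N\|_*^2$ by the symmetry between sites.
By \eqref{eq:total}, \eqref{eq:Sx} and Lemma \ref{lm:exp},
\[
\mb K_N=\Ex{\sigma_N;\mb S(\mb x)}=v_N\mb W+O(1)=\sech^2(\eta)\,\mb W+O(1).
\]
Let $F=\sech^4$. Two Gaussian integrations by parts in $\mb g$ yield
\[
\bE_{\mb g}F(\eta)\|\mb W\|_*^2=\frac{\beta^2}N\,\bE_{\mb g}F(\eta)\,\|\mb K'\|_*^2
+\frac{\beta^4}{N^2}\,\bE_{\mb g}F''(\eta)\,\big\|\Ex{(\mb m',\mb y)\mb S(\mb y)}'\big\|_*^2 .
\]
The second term is $O(1)$ by \eqref{eq:sizes}. The first is $\alpha N^{-1}\|\mb K'\|_*^2+O(1)$, by
Lemma \ref{lm:exp} 2) and $\|\mb K'\|_*^2=O(N^{3/2})$. Thus
$\kappa\le(\alpha\kappa'^2+C)^{1/2}+C$, which proves \eqref{eq:contr}.
\end{proof}

\section{Proof of Proposition \ref{prop:inv}}\label{sec:inv}

\begin{proof}[Proof of Prop.\ \ref{prop:inv}]
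By the symmetry between sites, it suffices to show that the last row of $\mb A\mb M-\id$ is
$O_2(N^{-1/2})$. The last row of $\mb A\mb M$ is
$\mb M\mb A\mb e_N=(v_N^{-1}+b)\Ex{\sigma_N;\sigma}-\Ex{X;\sigma}$. Since
$\delta_N\sigma=\mb e_N+\delta_N\mb y$, Eq.\ \eqref{eq:total} gives the exact identity
\be\label{eq:row}
(\mb M\mb A-\id)\,\mb e_N=\Big(\delta_N\mb y-\sum_\tau\pi_\tau\Ex{X;\mb y}_\tau\Big)
+v_N\big(b-\delta_NX\big)\big(\mb e_N+\delta_N\mb y\big).
\ee

To evaluate it, put $\mb r=\Ex{X\mb y}'=O(1)$. The $i$-th entry of $\Ex{X^2\mb y}'$ is
$(\mb g,\mb K_i'\mb g)$, and the last row and column of $\mb K_i'$ vanish. Lemma \ref{lm:three}
therefore implies
\[
\bE\big\|\Ex{X^2\mb y}'\big\|^2=\beta^4N^{-2}\,\bE\|\mb K'\|_*^2\le CN^{-1}.
\]
Given any $\chi$, write $c_j=c_j(\chi)$. Apply Lemma \ref{lm:count} to $\chi(t)-c_0-c_1t$ with
$\phi=1$ and $r=2$, and to $\chi(t)-c_0-c_1t-\frac12c_2(t^2-b)$ with $\phi=\mb y$ and $r=3$. As
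$\Ex X'$ and $\Ex{\mb y}'$ vanish, we obtain
\[
\Ex{\chi(X)}'=c_0+O(N^{-1/2}),\qquad\Ex{\chi(X)\mb y}'=c_1\mb r+O_2(N^{-1/2}).
\]
For $\chi_\tau$ we have $c_1=\tau$, and for $t\chi_\tau(t)$ we have $c_0=\tau b$ and $c_1=1+b$.
Dividing by $z_\tau$ with the help of Lemma \ref{lm:exp} 1), we find
\begin{gather*}
\Ex X_\tau=\tau b+O(N^{-1/2}),\qquad\Ex{\mb y}_\tau=\tau\mb r+O_2(N^{-1/2}),\\
\Ex{X\mb y}_\tau=(1+b)\,\mb r+O_2(N^{-1/2}).
\end{gather*}
Because $\Ex{\mb y}_\tau=O(1)$, it follows that
\[
\Ex X_\tau\Ex{\mb y}_\tau=\tau b\,\Ex{\mb y}_\tau+O(N^{-1/2})=b\,\mb r+O_2(N^{-1/2}).
\]
So both $\delta_N\mb y$ and $\Ex{X;\mb y}_\tau$ equal $\mb r+O_2(N^{-1/2})$, and the first term in
\eqref{eq:row} is $O_2(N^{-1/2})$. The second term is $O(N^{-1/2})$, since
$\delta_NX=b+O(N^{-1/2})$ and $\delta_N\mb y=O(1)$.
\end{proof}

\section{Proof of Proposition \ref{prop:low}}\label{sec:low}

We use the Sudakov-Fernique inequality in the following form, see \cite{V} or
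\cite[Theorem 2.2.3]{AdT}. If $(U_t)$ and $(V_t)$ are continuous Gaussian processes on a compact
metric space, with $EU_t=EV_t$ and $E(U_t-U_s)^2\le E(V_t-V_s)^2$ for all $s,t$, then
$E\sup_tU_t\le E\sup_tV_t$.

\begin{proof}[Proof of Prop.\ \ref{prop:low}]
We first replace $\mb D+b$ by a smaller matrix that is smooth in $\mb m\in[-1,1]^N$. By
\eqref{eq:AT}, we can fix $\theta\in(0,\frac12]$ such that
$3c:=\theta(1-\alpha-2\beta^2\theta)>0$. Set
\[
s_i=v_i+\theta v_i^2+2\theta^2,\qquad a=b+\theta\alpha+2\beta^2\theta^2,\qquad
\Lambda=\diag(s_i^{-1})+a .
\]
Then $s_i\ge v_i/(1-\theta v_i)$, that is, $s_i^{-1}\le v_i^{-1}-\theta$. Together with Lemmas
\ref{lm:ov} and \ref{lm:exp} 3), this gives
\be\label{eq:Lam}
\Lambda\le\mb D+b-3c\qquad\text{and}\qquad\frac{\beta^2}N\sum_is_i\to a\quad\text{in }L^2 .
\ee
In place of the projection onto $\mb m^\perp$, we use a multiple of it that is polynomial in
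$\mb m$,
\[
\mb Q=\frac{\|\mb m\|^2\,\id-\mb m\otimes\mb m}{qN}.
\]
Writing $q_N=N^{-1}\|\mb m\|^2$ and $\partial_i=\partial/\partial m_i$, we have
\be\label{eq:Q}
\mb Q\mb m=0,\qquad\|\mb Q\|_\op\le q_N/q\le1/q,\qquad\|\partial_i\mb Q\|_\op\le CN^{-1/2}.
\ee
Let $\widetilde{\mb G}$ be an independent copy of $\mb G$, which is included in $\bE$ from now on.
For $t\in[0,1]$, define
\[
\mb G_t=\sqrt t\,\mb G+\sqrt{1-t}\,\widetilde{\mb G},\qquad
\mb Y_t=\beta\,\mb Q\mb G_t\mb Q-\Lambda .
\]
For every $t$, the matrices $\mb Q$ and $\Lambda$ are built from the magnetization of the original
system with interaction $\mb G$. Finally, let $\lambda_+(\mb Y)$ be the positive part of the
largest eigenvalue of $\mb Y$.

\vspace{0.2cm}
\noindent\textbf{Step 1:} \emph{$\bE\,\lambda_+(\mb Y_0)\to0$.}
Condition on $\mb G$. Then $\lambda_+(\mb Y_0)$ is the supremum of the Gaussian process
$(\mb u,\mb Y_0\mb u)$ over the set of $\mb u$ with $\|\mb u\|\in\{0,1\}$. For two such vectors,
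$\|\mb u\otimes\mb u-\mb u'\otimes\mb u'\|_\F^2\le2\|\mb u-\mb u'\|^2$. For symmetric $\mb V$, the
variance of $\tr(\widetilde{\mb G}\mb V)$ is at most $2N^{-1}\|\mb V\|_\F^2$. The increments of the
process thus have variance at most $4\beta^2\omega^2N^{-1}\|\mb u-\mb u'\|^2$, where
$\omega=(q_N/q)^2$. With $\xi$ an independent standard Gaussian vector, the Sudakov-Fernique
inequality gives
\[
\bE\,\lambda_+(\mb Y_0)\le\bE\,E\sup_{\|\mb u\|\in\{0,1\}}
\Big[\frac{2\beta\omega}{\sqrt N}(\xi,\mb u)-(\mb u,\Lambda\mb u)\Big]
\le\bE\,E\Big(\frac{\beta^2\omega^2}N\sum_is_i\xi_i^2-a\Big)_+ ,
\]
where we completed the square in each coordinate. The $s_i$ are bounded and independent of $\xi$,
and $\omega$ is bounded and tends to $1$ in probability. By \eqref{eq:Lam}, the right hand side
tends to zero.

\vspace{0.2cm}
\noindent\textbf{Step 2:} \emph{$\bE\,\lambda_+(\mb Y_1)\le\bE\,\lambda_+(\mb Y_0)+CN^{-1/4}\log(N+1)$.}
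Let $\mu=N^{1/4}$ and, for symmetric $\mb Y$,
\[
\Psi(\mb Y)=\frac1\mu\log\big(1+\tr e^{\mu\mb Y}\big),\qquad
\rho=\nabla\Psi(\mb Y)=\frac{e^{\mu\mb Y}}{1+\tr e^{\mu\mb Y}} .
\]
Since $0\le\Psi-\lambda_+\le\mu^{-1}\log(N+1)$, it is enough to prove that
\be\label{eq:goal}
\frac d{dt}\bE\,\Psi(\mb Y_t)\le\frac{C\mu}{\sqrt{Nt}}\qquad\text{for }0<t<1 .
\ee
Let $\mb B=\mb Q\rho\,\mb Q\ge0$, with $\rho$ evaluated at $\mb Y_t$. We regard $\mb B$ as a smooth
function of the two arguments $\mb m$ and $\mb G_t$, so that $\partial_i$ acts at fixed $\mb G_t$.
We have
\[
\frac d{dt}\bE\,\Psi(\mb Y_t)=\frac\beta2\,\bE\tr\Big[\mb B\Big(\frac{\mb G}{\sqrt t}
-\frac{\widetilde{\mb G}}{\sqrt{1-t}}\Big)\Big].
\]
Integrate by parts in $\mb G$ and in $\widetilde{\mb G}$. The two contributions in which the
derivative acts on the argument $\mb G_t$ cancel exactly. What is left comes from
$\partial m_i/\partial g_{jk}=\beta\Ex{\sigma_i;\sigma_j\sigma_k}$ for $j<k$. As $\sigma_j^2=1$, we
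may add the diagonal terms $j=k$ for free, and we get
\be\label{eq:ibp}
\frac d{dt}\bE\,\Psi(\mb Y_t)=\frac{\beta^2}{2N\sqrt t}\,
\bE\sum_i\big\langle\sigma_i;\big(\sigma,(\partial_i\mb B)\,\sigma\big)\big\rangle .
\ee
Here is the reason for inserting $\mb Q$. The identity $\mb B\mb m=0$ holds for every value of
$\mb m$, so $(\partial_i\mb B)\,\mb m=-\mb B\mb e_i$. Substituting $\sigma=\mb m+\mb x$ and using
that $\mb M,\mb B\ge0$, we obtain
\be\label{eq:key}
\sum_i\big\langle\sigma_i;\big(\sigma,(\partial_i\mb B)\,\sigma\big)\big\rangle
=\sum_i\tr(\mb K_i\,\partial_i\mb B)-2\tr(\mb M\mb B)
\le\|\mb K\|_*\Big(\sum_i\|\partial_i\mb B\|_\F^2\Big)^{1/2}.
\ee

It remains to estimate $\partial_i\mb B$. By Duhamel's formula, the derivative of $\rho$ in a
symmetric direction $\mb V$ is
\[
d\rho[\mb V]=\mu\int_0^1\rho^s\,\mb V\rho^{1-s}\,ds-\mu\tr(\rho\mb V)\,\rho .
\]
In an eigenbasis of $\rho$, with eigenvalues $\rho_j$, the integral has entries $V_{jk}$ times
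$\int_0^1\rho_j^s\rho_k^{1-s}ds\le\frac12(\rho_j+\rho_k)$. Since $\|\rho\|_\F\le\tr\rho\le1$, it
follows that $\|d\rho[\mb V]\|_\F\le\mu\|\rho\mb V\|_\F+\mu|\tr(\rho\mb V)|$. In particular,
\[
\|d\rho[\mb V]\|_\F\le2\mu\|\mb V\|_\op\qquad\text{and}\qquad
\|d\rho[\mb e_i\otimes\mb e_i]\|_\F\le2\mu\|\rho\,\mb e_i\| .
\]
Now $\partial_i\Lambda$ is a bounded multiple of $\mb e_i\otimes\mb e_i$, because
$s_i\ge2\theta^2$. By \eqref{eq:Q},
$\|\partial_i(\mb Q\mb G_t\mb Q)\|_\op\le CN^{-1/2}\|\mb G_t\|_\op$. The product rule and
\eqref{eq:Q} therefore give
\[
\|\partial_i\mb B\|_\F\le C\mu\Big(\frac{1+\|\mb G_t\|_\op}{\sqrt N}+\|\rho\,\mb e_i\|\Big),
\qquad\text{so that}\qquad
\sum_i\|\partial_i\mb B\|_\F^2\le C\mu^2\big(1+\|\mb G_t\|_\op^2\big).
\]
The matrix $\mb G_t$ has the law of $\mb G$. By Cauchy-Schwarz and Lemma \ref{lm:three}, the
expectation of \eqref{eq:key} is thus at most $C\mu\sqrt N$. Inserting this into \eqref{eq:ibp}
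proves \eqref{eq:goal}.

\vspace{0.2cm}
\noindent\textbf{Step 3:} \emph{Removal of $\mb Q$.}
By Steps 1 and 2 and Markov's inequality, $\lambda_+(\mb Y_1)\le c$ with probability tending to
one. On this event, \eqref{eq:Lam} yields
\be\label{eq:QGQ}
\beta\,\mb Q\mb G\mb Q\le\mb D+b-2c .
\ee
For every unit vector $\mb u$ we have
$\|\mb u-\mb Q\mb u\|\le|1-q_N/q|+|(\mb u,\mb m)|/(q\sqrt N)$. Recall that $q_N\to q$ in probability
and that $\bP(\|\mb G\|_\op\le3)\to1$. Hence, with probability tending to one and for all unit
vectors $\mb u$,
\[
\beta\big(\mb u,(\mb G-\mb Q\mb G\mb Q)\mb u\big)
=\beta\big(\mb u-\mb Q\mb u,\mb G(\mb u+\mb Q\mb u)\big)
\le\frac c2+\frac{C|(\mb u,\mb m)|}{\sqrt N}\le c+\frac LN(\mb u,\mb m)^2,
\]
where $L=C^2/(2c)$. Adding this to \eqref{eq:QGQ} gives
$\mb A+LN^{-1}\mb m\otimes\mb m\ge c$.
\end{proof}

\end{document}
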